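\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Open problem}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption #1.}\ }{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\lI}{\underline I}
\newcommand{\uI}{\overline I}
\newcommand{\Js}{\cJ^{\rm slow}}
\newcommand{\Jf}{\cJ^{\rm fast}}
\newcommand{\capa}{\operatorname{Cap}}
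\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{^{\otimes 2}}

\begin{document}

\title{Necessary and sufficient conditions for large deviations\\ of Gibbs configurations with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large deviation principles (LDPs) for the empirical measures of $n$-particle Gibbs distributions with a confining potential, a pair interaction, a non-atomic reference measure and inverse temperature $\beta_n$. Suppose $\beta_n/n\to\infty$. For interactions of Coulomb, Riesz or logarithmic type, we show that the LDP governed by the energy holds at a prescribed speed if and only if two capacity conditions are satisfied, one local and one at infinity. For general lower semicontinuous interactions we weaken both the tightness and the approximation hypothesis of Dupuis, Laschos and Ramanan. For Borel interactions we drop these two hypotheses altogether, identify the rate functions at all sufficiently slow and all sufficiently fast speeds, and determine when the speed plays no role. This addresses the two open problems posed by those authors. When $\beta_n=n$, we prove the LDP for Borel interactions as soon as a single finite-particle partition function is finite, which covers the whole subcritical range.
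\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of problem and contributions}

Let $V:\R^d\to(-\infty,\infty]$ be a confining potential, $W:\R^d\times\R^d\to(-\infty,\infty]$ a symmetric interaction, and $\ell$ a $\sigma$-finite measure on $\R^d$ without atoms. For $x=(x_1,\dots,x_n)$ put
\[
H_n(x):=\frac1n\sum_{i}V(x_i)+\frac1{2n^2}\sum_{i\ne j}W(x_i,x_j),\qquad L_n:=\frac1n\sum_i\delta_{x_i}.
\]
Given inverse temperatures $\beta_n$, let $P_n:=Z_n^{-1}e^{-\beta_nH_n}\ell^{\otimes n}$ be the Gibbs distribution, and let $Q_n$ be the law of $L_n$ under $P_n$.

Dupuis, Laschos and Ramanan \cite[Theorems 2.7 and 2.9]{DLR} proved LDPs for $\{Q_n\}$ in two regimes, for lower semicontinuous (lsc) potentials satisfying a lower bound. If $\beta_n=n$, the rate function is a free energy. If $\beta_n/n\to\infty$, it is, up to a constant, the energy
\[
\cJ(\mu):=\frac12\int U\,d\mu\ot,\qquad U(x,y):=V(x)+V(y)+W(x,y).
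\]
The second result needs two further hypotheses. One, called C1 in \cite{DLR}, ensures tightness. The other, C2, requires each measure of finite energy to be a weak limit of measures $\mu_j\ll\ell$ whose energies converge to its energy. Open problems 2.15 and 2.18 of \cite{DLR} ask what happens when these hypotheses fail. We obtain the following results.

\begin{enumerate}
\item \emph{An exact criterion at each speed} (Theorem \ref{thm:main}). Let $W$ be of Coulomb, Riesz or logarithmic type, with $V$ and $\ell$ otherwise general. Truncate $U$ at height $n$ and consider the resulting capacity. The LDP governed by $\cJ$ holds at speed $\beta_n$ if and only if removing sets of measure $e^{-\eps\beta_n/n}$ cannot reduce local capacities, while removing suitable sets of measure $e^{-C\beta_n/n}$ makes the capacity near infinity small. For general lsc $W$ we obtain sufficient conditions that are implied by C1 and C2.

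\item \emph{Arbitrary interactions, without C1 or C2} (Theorem \ref{thm:all}). On the one-point compactification, large deviations at every speed with $\beta_n/n\to\infty$ lie between two explicit relaxations of the energy. One is the rate function at all sufficiently slow speeds, and the other at all sufficiently fast speeds. They coincide when $W$ is bounded, even if $V$ and $W$ are merely measurable.

\item \emph{Critical speeds} (Section \ref{sec:examples}). For a perforated confining potential of the kind introduced in \cite{DLR} we find the exact critical speed, and a continuum of different rate functions at that speed. We also exhibit a Coulomb gas for which the LDP governed by $\cJ$ holds exactly above a critical speed.

\item \emph{The whole subcritical range at speed $n$} (Theorem \ref{thm:n}). No semicontinuity or lower bound is needed. Finiteness of one partition function suffices.
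\end{enumerate}

The criterion in item 1 does not extend to all lsc interactions, as Example \ref{ex:counter} shows. We also do not have a general formula for the rate function at intermediate speeds.

\subsection{Discussion of related results}

For $\beta_n/n\to\infty$, the approximation hypothesis C2 goes back to Chafa\"{\i}, Gozlan and Zitt \cite{CGZ}. It is also assumed in the extensions of \cite{DLR} by Berman \cite{Ber18} and Garc\'{\i}a-Zelada \cite{GZ}. Bloom, Levenberg and Wielonsky \cite{BLW} treat Riesz gases on compact sets at speed $n^2$ under a different sufficient condition, a strong Bernstein--Markov property.

The closest work to ours is Berman's paper \cite{Ber21}. It concerns the kernels $|x-y|^{-s}$ with $d-2\le s<d$ and the planar logarithmic kernel, with reference measures that have compact, locally regular support and charge no polar set. Berman shows that C2 is equivalent to $\ell$ being strongly determining, and to the validity of an LDP whose rate function is continuous down to zero temperature. He also shows that C2 is not necessary for the LDP at a given speed. For the logarithmic gas on the real line he obtains a converse in terms of the Bernstein--Markov inequality. For general interactions he raises the problem of a potential-theoretic characterization of the zero-temperature LDP. Our local condition can be seen as a speed-dependent form of Ullman's capacity criterion from the theory of orthogonal polynomials; see \cite{ST,Ber21}.

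At speed $n$, Liu and Wu \cite{LW} allow Borel interactions, but require the negative part of $W$ to have exponential moments of all orders. Berman \cite{Ber18} reaches finite critical temperatures on compact spaces, under either an energy--entropy compactness hypothesis or a uniform exponential integrability condition on an lsc interaction. For pair interactions on $\R^d$, Theorem \ref{thm:n} dispenses with these conditions.

Our proofs borrow several known devices. The upper bound at speed $n$ uses Finner's inequality \cite{Fin}, in the role played by decoupling in \cite{LW} and by subadditivity of entropy in \cite{Ber18}. The lower bound at that speed is the change of measure used in \cite{LW}. At faster speeds we combine the independent sampling of \cite{DLR} with the deletion method of probabilistic combinatorics \cite{AS}. Exceptional sets are found by solving an energy problem with an upper constraint, of the type studied in \cite{DS}.

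\section{Assumptions and main results}

\subsection{Notation and definitions}\label{sec:notation}

Rate functions are required to have compact level sets. We write $\cR(\cdot|\cdot)$ for relative entropy, $(V\oplus V)(x,y):=V(x)+V(y)$, and $\mu(\cdot|B)$ for conditioning. We use the convention $0\cdot\infty=0$.

Let $E:=\R^d\cup\{\infty\}$ be the one-point compactification and let $\cX:=\cP(E)$. This is a compact metric space in the weak topology, and it contains $\cP(\R^d)$ as a subspace. An LDP on $\cP(\R^d)$ is the same as an LDP on $\cX$ whose rate function is infinite off $\cP(\R^d)$ \cite[Lemma 4.1.5 and Theorem 4.2.1]{DZ}.

The \emph{local rates} at speed $\beta_n$ of a sequence of finite measures $\Gamma_n$ on $\cX$ are
\[
\lI(\mu):=\sup_{O\ni\mu}\liminf_{n\to\infty}\frac{-\log\Gamma_n(O)}{\beta_n},\qquad
\uI(\mu):=\sup_{O\ni\mu}\limsup_{n\to\infty}\frac{-\log\Gamma_n(O)}{\beta_n},
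\]
where $O$ is open. Both functions are lsc. The large deviation lower bound holds with $\uI$ and, by compactness, the upper bound holds with $\lI$. We use the following standard consequence \cite[Theorems 4.1.11 and 4.1.18]{DZ}. The measures $Z_nQ_n$ have $\lI=\uI=I$, with $\inf I$ finite, if and only if $-\beta_n^{-1}\log Z_n\to\inf I\in\R$ and $\{Q_n\}$ satisfies the LDP on $\cX$ with rate function $I-\inf I$.

For a continuous $\psi\ge0$ tending to infinity at infinity, $\cP_\psi(\R^d)$ is the set of $\mu$ with $\int\psi\,d\mu<\infty$. Convergence in this space means weak convergence together with convergence of $\int\psi\,d\mu$. The choice $\psi=|x|^p$ gives the $p$-Wasserstein topology. If $\phi$ is lsc and superlinear, the sets $\{\int\phi(\psi)\,d\mu\le c\}$ are compact in $\cP_\psi(\R^d)$ \cite[Lemma 3.5]{DLR}. By the inverse contraction principle \cite[Theorem 4.2.4]{DZ}, an LDP on $\cP(\R^d)$ therefore also holds on $\cP_\psi(\R^d)$ if, for one such $\phi$,
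\begin{equation}\label{psi}
\lim_{c\to\infty}\limsup_{n\to\infty}\beta_n^{-1}\log Q_n\Big(\int\phi(\psi)\,d\mu>c\Big)=-\infty .
\end{equation}

\subsection{Results in the case $\beta_n=n$}

In this subsection $V$ and $W$ are arbitrary Borel functions such that $\nu_0:=e^{-V}\ell$ is a probability measure. For $m\ge2$ define
\[
\pi_m:=\exp\Big(-\frac1{m-1}\sum_{1\le i<j\le m}W(x_i,x_j)\Big)\,\nu_0^{\otimes m}.
\]

\begin{theorem}\label{thm:n}
Let $\beta_n=n$. Suppose that $\pi_m$ has finite mass for some $m\ge2$, and that
\[
\cI(\mu):=\frac1m\cR(\mu^{\otimes m}|\pi_m)
\]
is not identically infinite. Then $-n^{-1}\log Z_n\to\inf\cI$, and $\{Q_n\}$ satisfies the LDP on $\cP(\R^d)$ with speed $n$ and rate function $\cI-\inf\cI$. If $\int e^{\lambda\sum_i\psi(x_i)}d\pi_m<\infty$ for all $\lambda$, the LDP also holds on $\cP_\psi(\R^d)$.
\end{theorem}

When $\cR(\mu|\nu_0)<\infty$ and $W\in L^1(\mu\ot)$, we have $\cI(\mu)=\cR(\mu|\nu_0)+\frac12\int W\,d\mu\ot$. The hypotheses of \cite{DLR}, and those of \cite{LW} for pair interactions, imply that $\pi_2$ is finite.

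\begin{remark}[The range is optimal]
Replace $W$ by $\lambda W$, and let $\lambda_c$ be the supremum of those $\lambda>0$ for which $Z_n(\lambda)<\infty$ for infinitely many $n$. For $\lambda>\lambda_c$, $P_n$ is undefined for large $n$. For $0<\lambda<\lambda_c$, choose $\lambda'$ and $m$ with $Z_m(\lambda')<\infty$ and $\lambda'/m\ge\lambda/(m-1)$. By H\"older's inequality, the measure $\pi_m$ associated with $\lambda W$ is finite.

At $\lambda_c$ the LDP may fail. On $\R$, give $E_k=[k,k+1)$, $k\ge1$, the mass $\nu_0(E_k)=ce^{-k^2}$. Let $W=-2(k^2+k)$ on $E_k\times E_k$ and $W=0$ elsewhere. Then $\lambda_c=1$ and
\[
c^n\max_ke^{(n-1)k-k^2}\le Z_n\le\Big(c\sum_ke^{k-k^2/n}\Big)^n<\infty .
\]
The left side is superexponential in $n$. Configurations with at least half of their particles in a fixed compact set have total weight at most $C^n$. So $\{Q_n\}$ is not tight.
\end{remark}

\subsection{Results in the case $\beta_n/n\to\infty$}

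Put $t_n:=\beta_n/n$, and call the speed \emph{admissible} if $t_n\to\infty$. We work under the following assumption.

\begin{assumption}{A}
The functions $V$ and $W$ are Borel. There is $a\in[0,1)$ such that $V$ and $W+aV\oplus V$ are bounded below and $\int e^{-(1-a)V}d\ell<\infty$. The functional $\cJ$ is not identically infinite on $\cP(\R^d)$.
\end{assumption}

Adding constants to $V$ and $W$, or multiplying $\ell$ by a constant, does not change $P_n$. We therefore assume that
\begin{equation}\label{norm}
V\ge0,\qquad U\ge(1-a)V\oplus V,\qquad \nu:=e^{-(1-a)V}\ell\ \text{ is a probability measure}.
\end{equation}
In \cite{DLR} it is further assumed that $V$ and $W$ are lsc and that
\begin{equation}\label{N}
\cJ(\mu_0)<\infty\quad\text{for some probability measure }\mu_0\ll\nu.
\end{equation}
We state these conditions explicitly when we need them.

\begin{definition}
The \emph{classical LDP} holds at speed $\beta_n$ if $-\beta_n^{-1}\log Z_n\to\inf\cJ$ and $\{Q_n\}$ satisfies the LDP on $\cP(\R^d)$ with speed $\beta_n$ and rate function $\cJ-\inf\cJ$. The infima are over $\cP(\R^d)$.
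\end{definition}

For lsc potentials satisfying \eqref{N}, the first requirement follows from the second; see Remark \ref{rem:free}.

For $M\in(0,\infty]$ and $\mu\in\cX$, let
\[
\cJ_M(\mu):=\frac12\int_{\R^d\times\R^d}(U\wedge M)\,d\mu\ot .
\]
Let $U^{[n]}$ equal $U\wedge n$ off the diagonal and $n$ on it. For Borel $B\subset\R^d$ put
\[
e_n(B):=\inf_{\mu\in\cP(B)}\int U^{[n]}d\mu\ot,\qquad e(B):=\inf_{\mu\in\cP(B)}\int U\,d\mu\ot,
\]
with $\inf\emptyset=\infty$. The associated capacities are $\capa_n:=1/e_n$ and $\capa:=1/e$.

\begin{assumption}{T (capacity at infinity)}
For every $C<\infty$ there are $r<\infty$ and Borel sets $A_n$ such that, for all large $n$,
\[
\nu(A_n)\le e^{-C\beta_n/n}\qquad\text{and}\qquad\capa_n\big(\{|x|>r\}\setminus A_n\big)\le1/C .
\]
\end{assumption}

\begin{assumption}{L (local capacity)}
Let $B=O\cap\{V<\lambda\}$, where $O\subset\R^d$ is open and $\lambda\in\R$. For every $\eps>0$ and all Borel sets $A_n$ with $\nu(A_n)\le e^{-\eps\beta_n/n}$ for large $n$,
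\[
\liminf_{n\to\infty}\capa_n(B\setminus A_n)\ge\capa(B).
\]
\end{assumption}

\begin{assumption}{D (approximation by densities)}
Every $\mu\in\cP(\R^d)$ with $\cJ(\mu)<\infty$ is the weak limit of probability measures $\mu_n\ll\nu$ such that
\[
\log\|d\mu_n/d\nu\|_\infty=o(\beta_n/n),\qquad\limsup_{n\to\infty}\cJ_n(\mu_n)\le\cJ(\mu).
\]
\end{assumption}

Assumption T holds with $A_n=\emptyset$ if $V$ tends to infinity at infinity. Appendix \ref{app:DLR} shows that C1 implies T and that C2 implies D. Necessity will be proved for the following class of interactions.

\begin{assumption}{R (Riesz type)}
We have $W=k+w$, where $k:\R^{2d}\to[0,\infty]$ and $w:\R^{2d}\to\R$ are continuous. There are $\kappa\ge1$ and a non-increasing $g:[0,\infty)\to[0,\infty]$, infinite exactly at $0$, such that
\[
g(|x-y|)\le k(x,y)\le\kappa g(|x-y|),\qquad -aV\oplus V\le w\le\kappa(1+V\oplus V).
\]
\end{assumption}

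This covers $|x-y|^{-s}$ for every $s>0$, its anisotropic versions, and the Yukawa interaction. It also covers $-\log|x-y|$, with $g(r)=\log^+(1/r)$, whenever Assumption A holds. Neither positive definiteness nor a maximum principle is assumed.

\begin{theorem}\label{thm:main}
Suppose Assumption A holds, $V$ and $W$ are lsc, and the speed is admissible.
\begin{enumerate}
\item[(a)] Assumptions T and D imply the classical LDP.
\item[(b)] Under Assumption R, the classical LDP holds if and only if Assumptions T and L hold. Moreover, Assumptions L and D are then equivalent.
\end{enumerate}
\end{theorem}

We next drop T, D and semicontinuity. For $M\in(0,\infty]$ define, on $\cX$,
\[
\bar\cJ_M(\mu):=\inf\Big\{\liminf_j\cJ_M(\mu_j):\ \mu_j\ll\nu,\ \mu_j\to\mu\Big\},\qquad
\Js:=\bar\cJ_\infty,\qquad\Jf:=\sup_{M<\infty}\bar\cJ_M .
\]
These functionals are lsc, and $\Jf\le\Js$. They differ only in the order in which relaxation and removal of the truncation are performed.

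\begin{theorem}\label{thm:all}
Suppose Assumption A and \eqref{N} hold.
\begin{enumerate}
\item[(a)] At every admissible speed, the local rates of $Z_nQ_n$ satisfy $\Jf\le\lI\le\uI\le\Js$.
\item[(b)] There are admissible speeds $\beta_n^{\rm slow}$ and $\beta_n^{\rm fast}$ with the following properties. At every admissible speed $\beta_n\le\beta_n^{\rm slow}$, $\{Q_n\}$ satisfies the LDP on $\cX$ with rate function $\Js-\inf\Js$, and $-\beta_n^{-1}\log Z_n\to\inf\Js$. At every speed $\beta_n\ge\beta_n^{\rm fast}$, the same holds with $\Jf$.
\item[(c)] The LDP on $\cX$ and the convergence of $\beta_n^{-1}\log Z_n$ both hold at every admissible speed if and only if $\Js=\Jf$. This equality holds if $W$ is bounded above on $\{V\le\lambda\}^2$ for each $\lambda$.
\end{enumerate}
\end{theorem}

In particular, the relaxed rate function anticipated in \cite[Open problem 2.18]{DLR} is always correct at slow speeds. It is correct at all admissible speeds when $W$ is bounded.

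\subsection{Corollaries and examples}\label{sec:examples}

The first corollary answers the question on slower speeds in \cite[Open problem 2.15]{DLR}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, if the classical LDP holds at two admissible speeds $\beta_n'\le\beta_n''$, then it holds at every speed between them. If C2 holds and the classical LDP holds at $\beta_n''$, then it holds at every admissible $\beta_n\le\beta_n''$.
\end{corollary}

\begin{proof}
The local rates are non-increasing in the speed (Lemma \ref{lem:reduce}). Under C2, Theorem \ref{thm:all}(a) gives $\uI\le\Js\le\cJ$ on $\cP(\R^d)$ at every admissible speed.
\end{proof}

\begin{corollary}\label{cor:mass}
Suppose Assumptions A, R and T hold at an admissible speed. Let $V$ be finite and continuous on $S:=\operatorname{supp}\nu$ and infinite off $S$. Suppose there are $r_n\to0$ with $g(r_n)\ge n$ such that, for each nonempty compact $K\subset S$,
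\[
\log\inf_{x\in K}\nu(B(x,r_n))=o(\beta_n/n).
\]
Then the classical LDP holds.
\end{corollary}

\begin{proof}
By a diagonal argument it suffices to check D for $\mu$ of compact support. Take $\mu_n=\int\nu(\cdot|B(x,r_n))\,\mu(dx)$, whose density is $e^{o(t_n)}$. If $x',y'$ are within $r_n$ of $x,y$, then $g(|x'-y'|)\wedge n\le g(|x-y|/4)$. The right side is $\mu\ot$-integrable, by two applications of Lemma \ref{lem:radial}. Dominated convergence gives $\cJ_n(\mu_n)\to\cJ(\mu)$.
\end{proof}

For $W=|x-y|^{-s}$ and $\beta_n=n^2$, it suffices that $\log\nu(B(x,r))=o(r^{-s})$ locally uniformly on $S$. The mass density theorem of \cite{BLW} assumes $\nu(B(x,r))\ge cr^T$ and geometric conditions on $S$.

\begin{example}[A critical speed for confinement]\label{ex:holes}
Let $d=3$, $W=2/|x-y|$ and $p,q>0$, and let $\ell$ be Lebesgue measure. For $z\in\mathbb Z^3\setminus\{0\}$ let $a_z=e^{-|z|^p}$. Let $V$ be continuous with $0\le V\le|x|^q$, equal to $0$ on each $B(z,a_z/2)$, and equal to $|x|^q$ outside the holes $B(z,a_z)$.

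Suppose the speed is admissible and $\beta_n/n^{1+p/3}\to b\in[0,\infty]$. Then $\{Q_n\}$ satisfies the LDP on $\cX$ with rate function $I_b-\inf I_b$, where
\[
I_b(\mu):=\int_{\R^3}V\,d\mu+\frac12\int_{\R^3\times\R^3}W\,d\mu\ot+\frac{c_p}{b}\,\mu(\{\infty\})^{1+p/3},\qquad c_p:=\frac9{p+3}\Big(\frac3{4\pi}\Big)^{p/3}.
\]
Passing to subsequences, we see that the classical LDP holds if and only if $\beta_n=o(n^{1+p/3})$. The proof is in Appendix \ref{app:holes}. Example 2.12 of \cite{DLR} treats holes of this kind, with $p=2q+3$, at the single speed $n^2$.
\end{example}

\begin{example}[A critical speed for approximation]
Let $d=3$, $W=1/|x-y|$ and $p\ge1$. Let $V=0$ on $[0,1]^3$ and $V=\infty$ elsewhere. For $j\ge1$, let $\Omega_j$ be the union of the $8^j$ closed balls of radius $\rho_j=\exp(-2^{jp})$ concentric with the dyadic subcubes of side $2^{-j}$. Let $\ell$ be proportional to $\sum_j1_{\Omega_j}dx$. Then the classical LDP holds if and only if $\beta_n/n^{1+p/3}\to\infty$.
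\end{example}

\begin{proof}
Assumptions A, R and T hold. If $t_n/n^{p/3}\to\infty$, choose $j_n$ with $8^{j_n}/n\to\infty$ and $2^{pj_n}=o(t_n)$. By shrinking and mollifying, it suffices to check D for $\mu$ with a bounded Lebesgue density. Spread the mass of each cube of generation $j_n$ uniformly on its ball. The resulting density is $e^{o(t_n)}$. The truncated self-energies of the balls sum to $O(n8^{-j_n})$. By Newton's theorem, the mutual energies form a Riemann sum converging to $\cJ(\mu)$.

Now suppose $t_n\le Cn^{p/3}$ along a subsequence. Fix $\delta>0$ and let $j_n$ be maximal with $8^{j_n}\le\delta n$. The complement $A_n$ of $\Omega_1\cup\dots\cup\Omega_{j_n}$ has $\nu(A_n)\le e^{-(\delta n)^{p/3}}$ for large $n$. The open set $O_i=(0,1)^3\setminus(\Omega_1\cup\dots\cup\Omega_i)$ has volume at least $1/2$, so $\inf_i\capa(O_i)>0$. By the Cauchy--Schwarz inequality, if $U^{[n]}\ge c_l$ on $B_l\times B_l$ for each $l$, then $\capa_n(\bigcup B_l)\le\sum1/c_l$. Hence
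\[
\capa_n(O_i\setminus A_n)\le\sum_{i<j\le j_n}8^j(2\rho_j+1/n)\le2\sum_{j>i}8^j\rho_j+2\delta .
\]
For large $i$ and small $\delta$ this violates L.
\end{proof}

\begin{example}[Assumption R cannot be omitted]\label{ex:counter}
Let $G_0,G_1,\dots$ be disjoint bounded open intervals in $\R\setminus\{0\}$ that shrink to $0$, and let $I_j\subset G_j$ be nondegenerate closed intervals. Let $V=0$ on $\{0\}\cup\bigcup_jI_j$ and $V=\infty$ elsewhere. Let $W=\infty$ on $\bigcup_{j\ge1}G_j\times G_j$ and $W=0$ elsewhere. Let $\ell$ be uniform on each $I_j$, with mass $c\exp(-e^j)$, and let $\beta_n=ne^n$.

Here $\cJ$ vanishes on $\cP(I_0\cup\{0\})$ and is infinite on the rest of $\cP(\R)$. The upper bound follows from \eqref{lsc}. To produce an atom of mass $m$ at $0$, place one particle in each of $I_1,\dots,I_{\lfloor mn\rfloor}$. This costs no energy, and its entropy is $O(e^n)=o(\beta_n)$. So the classical LDP holds.

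However, $A_n=\{0\}\cup\bigcup_{j>n}I_j$ has measure at most $e^{-t_n}$ for large $n$. For a small neighborhood $O$ of $0$ and $B=O\cap\{V<1\}$, we have $\capa_n(B\setminus A_n)\le1$ and $\capa(B)=\infty$. Thus L fails, and the same bound shows that D fails at $\delta_0$.
\end{example}

\begin{problem}
Under Assumption R, describe all rate functions that occur between $\Jf$ and $\Js$ at intermediate speeds.
\end{problem}

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects the estimates used at admissible speeds. Theorems \ref{thm:n}, \ref{thm:main} and \ref{thm:all} are proved in Sections \ref{sec:n}, \ref{sec:main} and \ref{sec:all}. The appendices contain the comparison with \cite{DLR} and the proof of Example \ref{ex:holes}.

\section{Preliminary estimates}\label{sec:prelim}

In this section Assumption A holds and the speed is admissible.

\subsection{Reduction to a pair energy}

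For Borel $G\subset\cX$ put
\[
\cH_n:=\frac1{2n^2}\sum_{i\ne j}U(x_i,x_j)\ge0,\qquad\Gamma_n(G):=\int_{\{L_n\in G\}}e^{-\beta_n\cH_n}\,d\nu^{\otimes n}.
\]

\begin{lemma}\label{lem:reduce}
The sequences $Z_nQ_n$ and $\Gamma_n$ have the same local rates. For fixed $n$ and $G$, the quantity $-\beta_n^{-1}\log\Gamma_n(G)$ is non-increasing in $\beta_n$.
\end{lemma}

\begin{proof}
The density of $Z_nP_n$ with respect to $\nu^{\otimes n}$ is
\[
\exp\Big(-\beta_n\Big[\cH_n+\Big(\frac1{n^2}-\frac{1-a}{\beta_n}\Big)\sum_iV(x_i)\Big]\Big).
\]
By \eqref{norm}, $\cH_n\ge(1-a)(n-1)n^{-2}\sum_iV(x_i)$. So the bracket lies between $(1-\eps_n)\cH_n$ and $(1+\eps_n)\cH_n$, for some $\eps_n\to0$. Jensen's inequality gives
\[
\Gamma_n(G)^{1+\eps_n}\le Z_nQ_n(G)\le\Gamma_n(G)^{1-\eps_n}.
\]
The monotonicity is also a case of Jensen's inequality.
\end{proof}

For every configuration and every finite $M$,
\begin{equation}\label{diag}
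\cJ_M(L_n)\le\cH_n+\frac M{2n}.
\end{equation}
If $U$ is lsc, so is its extension by zero to $E\times E$, and hence $\cJ_M$ is lsc on $\cX$. Given $\mu\in\cP(\R^d)$ and $c<\cJ(\mu)$, there is then a neighborhood $G$ of $\mu$ in $\cX$ such that
\begin{equation}\label{lsc}
\cH_n>c\quad\text{on }\{L_n\in G\}\text{ for all large }n.
\end{equation}
Thus $\lI\ge\cJ$ on $\cP(\R^d)$ for lsc potentials.

\subsection{A lower bound by deletion}

\begin{lemma}\label{lem:delete}
Let $n$ range over an infinite set of integers. Let probability measures $\sigma_n\ll\nu$ converge to $\sigma\in\cX$, and let $M_n\in(0,\infty]$. Suppose that $h,u,\theta$ are finite and
\[
\limsup\frac{\log\|d\sigma_n/d\nu\|_\infty}{t_n}\le h,\qquad\limsup\cJ_{M_n}(\sigma_n)\le u,\qquad\limsup n\,\sigma_n\ot(U>M_n)\le\theta .
\]
Let $0<\eta\le1$ and $8\theta/\eta<\eps<1$. Then every open set $G\supset\{\mu\in\cX:\mu\le(1+\eps)\sigma\}$ satisfies
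\[
\limsup\frac{-\log\Gamma_n(G)}{\beta_n}\le h+(1+\eps)^2(1+\eta)u .
\]
In particular, if $n$ ranges over all large integers and $h=\theta=0$, then $\uI(\sigma)\le u$.
\end{lemma}

\begin{proof}
By compactness, $\sigma$ has a neighborhood $G'$ such that $\mu\in G$ whenever $\mu\le(1+\eps)\mu'$ with $\mu'\in G'$. Fix $u'>(1+\eps)^2(1+\eta)u$. Sample $N=n+\lfloor\eps n\rfloor$ independent points $X_i$ from $\sigma_n$, and call a pair bad if $U(X_i,X_j)>M_n$. For large $n$, Markov's and Chebyshev's inequalities give the following.
\begin{itemize}
\item There are more than $\eps n$ bad pairs with probability at most $2(\theta+o(1))/\eps<\eta/4$.
\item The sum $\frac1{2n^2}\sum_{i\ne j}U(X_i,X_j)\wedge M_n$ is at most $u'$ with probability at least $\eta/(1+\eta)\ge\eta/2$.
\item The empirical measure $L_N$ lies in $G'$ with probability $1-o(1)$.
\end{itemize}
All three favorable events thus occur with probability at least $\eta/5$. In that case delete $N-n$ points, including one from every bad pair. The remaining configuration has $L_n\le(1+\eps)L_N$, so it belongs to $F_n:=\{L_n\in G,\ \cH_n\le u'\}$.

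A union bound over the retained set gives $\sigma_n^{\otimes n}(F_n)\ge2^{-2n}\eta/5$. Since $n=o(\beta_n)$, it follows that $\nu^{\otimes n}(F_n)\ge e^{-(h+o(1))\beta_n}$ and $\Gamma_n(G)\ge e^{-(h+u'+o(1))\beta_n}$.

For the last assertion let $\eps,\eta\to0$, noting that $\mu\le(1+\eps)\sigma$ forces $\mu$ to be within $\eps$ of $\sigma$ in total variation.
\end{proof}

\begin{remark}\label{rem:free}
Suppose $V$ and $W$ are lsc and \eqref{N} holds. After conditioning, we may assume that $d\mu_0/d\nu$ is bounded. Lemma \ref{lem:delete} with $M_n=\infty$, together with \eqref{lsc}, gives $\lI(\mu_0)=\uI(\mu_0)=\cJ(\mu_0)$. If $\{Q_n\}$ satisfies the LDP with rate function $\cJ-\inf\cJ$, comparing the local rates of $Q_n$ and $Z_nQ_n$ at $\mu_0$ shows that $-\beta_n^{-1}\log Z_n\to\inf\cJ$.
\end{remark}

\subsection{Two properties of radial kernels}

For non-increasing $\phi:[0,\infty)\to[0,\infty]$ and finite measures $\alpha,\alpha'$ on $\R^d$, write
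\[
\cE_\phi(\alpha,\alpha'):=\int\phi(|x-y|)\,\alpha(dx)\alpha'(dy),\qquad\cE_\phi(\alpha):=\cE_\phi(\alpha,\alpha).
\]
The next lemma serves as a substitute for positive definiteness.

\begin{lemma}\label{lem:radial}
There is $C_d\ge1$, depending only on $d$, such that
\[
\cE_\phi(\alpha,\alpha')\le\cE_{\phi(\cdot/2)}(\alpha,\alpha')\le C_d\sqrt{\cE_\phi(\alpha)\cE_\phi(\alpha')} .
\]
\end{lemma}

\begin{proof}
The first inequality is clear. By the layer cake formula and the Cauchy--Schwarz inequality, it suffices to prove the second when $\phi$ is the indicator of an interval with endpoints $0$ and $r$. The cases $r=0$ and $r=\infty$ are immediate.

Otherwise, partition $\R^d$ into cubes of diameter $r/2$. Each is within distance $2r$ of at most $C_d$ cubes. So the middle term is at most $C_d(\sum_Q\alpha(Q)^2\sum_Q\alpha'(Q)^2)^{1/2}$. Finally, $\sum_Q\alpha(Q)^2\le\cE_\phi(\alpha)$, and likewise for $\alpha'$.
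\end{proof}

\begin{lemma}\label{lem:dich}
Let $\phi$ be bounded, let $B\subset\R^d$ be Borel, and let $h\ge0$ and $D\ge1$. At least one of the following holds.
\begin{enumerate}
\item[(i)] Some $\sigma\in\cP(B)$ has $d\sigma/d\nu\le De^h$ and $\cE_\phi(\sigma)\le D$.
\item[(ii)] There is a Borel set $A$ with $\nu(A)\le e^{-h}$ such that $\cE_\phi(\mu)\ge D/C_d^2$ for all $\mu\in\cP(B\setminus A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximize $2\alpha(\R^d)-\cE_\phi(\alpha)$ over $\alpha=f\nu$ with $0\le f\le e^h1_B$. These densities form a weakly compact subset of $L^2(\nu)$. The functional is weakly continuous, because a bounded kernel defines a compact operator. Let $\alpha$ be a maximizer and $m$ its mass. Comparison with $s\alpha$ as $s\uparrow1$ gives $\cE_\phi(\alpha)\le m$. If $m\ge1/D$, then (i) holds with $\sigma=\alpha/m$.

Suppose $m<1/D$, and let $A:=\{x\in B:\cE_\phi(\delta_x,\alpha)<1\}$. Adding mass on $A$ increases the functional to first order, so $f=e^h$ almost everywhere on $A$. Thus $\nu(A)\le me^{-h}\le e^{-h}$. For $\mu\in\cP(B\setminus A)$, Lemma \ref{lem:radial} gives
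\[
1\le\cE_\phi(\mu,\alpha)\le C_d\sqrt{\cE_\phi(\mu)/D}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:n}}\label{sec:n}

We show that both local rates of $Z_nQ_n$ equal $\cI$. The formula for $\cI$ makes sense on $\cX$, and gives $\infty$ off $\cP(\R^d)$. Write
\[
\gamma_n:=Z_nP_n=\exp\Big(-\frac1n\sum_{i<j}W(x_i,x_j)\Big)\nu_0^{\otimes n}.
\]
For a symmetric function $F$ of $m$ variables, let $\langle F\rangle_n$ be the average of $F(x_S)$ over the $m$-element subsets $S$ of $\{1,\dots,n\}$.

\subsection{Proof of the upper bound}

Each index belongs to $\binom{n-1}{m-1}$ of the sets $S$. Finner's inequality \cite{Fin} therefore states that, for symmetric measurable $f\ge0$,
\[
\int\prod_Sf(x_S)^{1/\binom{n-1}{m-1}}\,d\nu_0^{\otimes n}\le\Big(\int f\,d\nu_0^{\otimes m}\Big)^{n/m}.
\]
Take $f=e^F\,d\pi_m/d\nu_0^{\otimes m}$. Since $\binom{n-2}{m-2}/\binom{n-1}{m-1}=(m-1)/(n-1)$, we obtain
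\begin{equation}\label{finner}
\int e^{\frac nm\langle F\rangle_n}\,d\pi_n\le\Big(\int e^F\,d\pi_m\Big)^{n/m},\qquad n\ge m.
\end{equation}
Jensen's inequality gives $\gamma_n(B)\le\pi_n(B)^{1-1/n}$ for every Borel set $B$. In particular $Z_n\le C^n$.

Let $F$ be continuous on $E^m$. Then $\langle F\rangle_n=\int F\,dL_n^{\otimes m}+O(1/n)$ uniformly, and $\mu\mapsto\int F\,d\mu^{\otimes m}$ is continuous on $\cX$. Chebyshev's inequality and \eqref{finner} yield
\[
\lI(\mu)\ge\frac1m\Big(\int F\,d\mu^{\otimes m}-\log\int e^F\,d\pi_m\Big).
\]
Symmetrizing a function does not decrease the right side. By the Donsker--Varadhan formula, the supremum over symmetric continuous $F$ is therefore $\cI(\mu)$.

Under the moment hypothesis, \cite[Lemma B.1]{DLR} provides a convex, increasing, superlinear $\bar\phi$ with $\int e^{\bar\phi(\sum_i\psi(x_i))}d\pi_m<\infty$. Put $\phi=\bar\phi/m$. Applying \eqref{finner} to $F=\sum_i\phi(\psi(x_i))$ gives \eqref{psi}, once the lower bound below has shown that $Z_n\ge c^n$ for some $c>0$.

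\subsection{Proof of the lower bound}

Let $\cI(\mu)<\infty$. Then $\mu=\rho\nu_0$ for some density $\rho$, and $\Lambda:=\log(d\mu^{\otimes m}/d\pi_m)$ is $\mu^{\otimes m}$-integrable. By dominated convergence, $\cI(\mu(\cdot|\rho\le c))\to\cI(\mu)$ as $c\to\infty$. As $\uI$ is lsc, we may assume that $\rho$ is bounded. Then
\[
\log\frac{d\mu^{\otimes n}}{d\gamma_n}=\frac{n-1}m\langle\Lambda\rangle_n+\frac1n\sum_i\log\rho(x_i)\le\frac{n-1}m\langle\Lambda\rangle_n+\log\|\rho\|_\infty .
\]
Let $G$ be a neighborhood of $\mu$ and let $\eta>0$. By the law of large numbers for $U$-statistics with integrable kernel (see \cite[Lemma 3.1]{LW}), the event $\{L_n\in G,\ \langle\Lambda\rangle_n\le m(\cI(\mu)+\eta)\}$ has $\mu^{\otimes n}$-probability tending to $1$. Its $\gamma_n$-measure is therefore at least $e^{-n(\cI(\mu)+\eta+o(1))}$. Hence $\uI(\mu)\le\cI(\mu)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

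By Section \ref{sec:notation}, the classical LDP means that $\lI=\uI=\cJ$ on $\cP(\R^d)$ and $\lI=\infty$ on $\cX\setminus\cP(\R^d)$.

\subsection{Sufficiency of Assumptions T and D}

We already know that $\lI\ge\cJ$ on $\cP(\R^d)$. Let $\mu_n\to\mu$ be as in D. For $M<n$,
\[
(n-M)\,\mu_n\ot(U>n)\le2\cJ_n(\mu_n)-2\cJ_M(\mu_n).
\]
Using lower semicontinuity and then letting $M\to\infty$, we get
\begin{equation}\label{rare}
n\,\mu_n\ot(U>n)\to0 .
\end{equation}
Lemma \ref{lem:delete} with $M_n=n$ gives $\uI(\mu)\le\cJ(\mu)$.

Now let $\mu(\{\infty\})>2\delta>0$. Given $C$, take $r$ and $A_n$ from T. The measures giving mass more than $2\delta$ to $\{|x|>r\}\cup\{\infty\}$ form a neighborhood $G$ of $\mu$. The event $\{L_n(A_n)\ge\delta\}$ has $\nu^{\otimes n}$-probability at most $2^ne^{-C\delta\beta_n}$.

Off this event, a configuration with $L_n\in G$ has $s\ge\delta n$ points in $\{|x|>r\}\setminus A_n$. They are almost surely distinct. Testing the definition of $e_n$ with their empirical measure gives
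\[
C\le s^{-2}(2n^2\cH_n+sn),\qquad\text{so that}\qquad 2\cH_n\ge C\delta^2-1.
\]
Thus $\lI(\mu)\ge\min\{C\delta,(C\delta^2-1)/2\}$. Letting $C\to\infty$ proves part (a).

\subsection{From the LDP to local capacities}\label{sec:toL}

For the rest of Section \ref{sec:main}, Assumption R holds. Then $U\ge k\ge g$, and $U^{[n]}=U\wedge n$. For $\theta\in\{0,1\}$, let $(\mathrm L_\theta)$ be the statement that, for all $B$ and $A_n$ as in Assumption L,
\[
\limsup_{n\to\infty}e_n(B\setminus A_n)\le e(B)+\theta .
\]
Thus $(\mathrm L_0)$ is Assumption L, and it implies $(\mathrm L_1)$.

\begin{lemma}\label{lem:toL}
Assumption D implies $(\mathrm L_0)$. The classical LDP implies $(\mathrm L_1)$.
\end{lemma}

\begin{proof}
Let $B=O\cap\{V<\lambda\}$, $\eps$ and $A_n$ be as in L. By conditioning, $e(B)$ is the infimum of $2\cJ(\mu)$ over those $\mu$ of finite energy that are carried by a compact set $K\subset O\cap\{V\le\lambda'\}$, for some $\lambda'<\lambda$. Fix such a $\mu$.

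\emph{Step 1.} We find $\mu_n\to\mu$ with $\mu_n(A_n)\to0$ and
\begin{equation}\label{seq}
\limsup_n\cJ_M(\mu_n)\le\cJ(\mu)\ \text{ for all }M<\infty,\qquad\limsup_n2\cJ_n(\mu_n)\le2\cJ(\mu)+\theta .
\end{equation}
Under D, the sequence provided there works with $\theta=0$.

Suppose instead that the classical LDP holds, and fix $\delta>0$. By \eqref{lsc}, $\mu$ has a neighborhood $G$ of diameter at most $\delta$ such that $\cH_n\ge\cJ(\mu)-\eps\delta/2$ on $\{L_n\in G\}$ for large $n$. We have $\Gamma_n(G)\ge e^{-\beta_n(\cJ(\mu)+o(1))}$. Configurations with $\cH_n>\cJ(\mu)+\delta$ contribute at most $e^{-\beta_n(\cJ(\mu)+\delta)}$ to $\Gamma_n(G)$. Those with $L_n(A_n)>\delta$ contribute at most
\[
2^ne^{-\eps\delta\beta_n}e^{-\beta_n(\cJ(\mu)-\eps\delta/2)}.
\]
Both contributions are negligible. So for large $n$, some configuration with $L_n\in G$ is of neither kind. Let $\delta\to0$ slowly, and take for $\mu_n$ the empirical measures of these configurations. By \eqref{diag}, they satisfy \eqref{seq} with $\theta=1$.

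\emph{Step 2.} We show that $\mu_n(V\ge\lambda)\to0$. Let $V'=V\wedge\lambda'$ and $U'=\max\{0,W+V'\oplus V'\}$. The kernel $U'$ is lsc and agrees with $U$ on $K\times K$. By \eqref{norm},
\[
U(x,y)\ge U'(x,y)+\eta1_{\{V\ge\lambda\}}(x),\qquad\eta:=\min\{\lambda-\lambda',(1-a)\lambda\}>0 .
\]
Hence $2\cJ_{M+\eta}(\mu_n)\ge\int(U'\wedge M)\,d\mu_n\ot+\eta\mu_n(V\ge\lambda)$. From \eqref{seq} and lower semicontinuity,
\[
\eta\limsup_n\mu_n(V\ge\lambda)\le2\cJ(\mu)-2\cJ_M(\mu).
\]
The right side tends to $0$ as $M\to\infty$.

Since also $\mu_n(O)\to1$, we have $\mu_n(B\setminus A_n)\to1$. Testing $e_n$ with $\mu_n(\cdot|B\setminus A_n)$ gives $\limsup_ne_n(B\setminus A_n)\le2\cJ(\mu)+\theta$.
\end{proof}

\subsection{From local capacities to Assumption D}\label{sec:toD}

The additive error in $(\mathrm L_1)$ comes from the self-interaction of the particles. We remove it by localizing to small cubes, where the errors are weighted by the squares of small masses.

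\begin{lemma}\label{lem:toD}
Condition $(\mathrm L_1)$ implies Assumption D.
\end{lemma}

\begin{proof}
Let $\cJ(\mu)<\infty$ and $\eta>0$. By a diagonal argument, it suffices to find, for all large $n$, a measure $\sigma_n$ within distance $\eta$ of $\mu$ such that
\[
d\sigma_n/d\nu\le e^{\eta t_n},\qquad\cJ_n(\sigma_n)\le\cJ(\mu)+\eta .
\]
By Lusin's theorem and conditioning, we may assume that $\mu$ is carried by a compact set $K$ on which $V$ is finite and continuous. Since $U$ is infinite on the diagonal, $\mu\ot$ does not charge the diagonal.

\emph{Construction.} Take a grid of open cubes of side $\rho\le1$ whose boundaries are $\mu$-null. Consider only the finitely many cubes with $m_Q:=\mu(Q)>0$, and put
\[
\mu_Q:=\mu(\cdot|Q),\qquad B_Q:=Q\cap\Big\{V<\rho+\sup_{K\cap Q}V\Big\},\qquad D_Q:=C_d^2\big(2\cJ(\mu_Q)+2\big).
\]
Apply Lemma \ref{lem:dich} to $B_Q$, with $\phi=g\wedge n$, $h=\eta t_n/2$ and $D=D_Q$. Alternative (ii) would give
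\[
e_n(B_Q\setminus A_n)\ge2\cJ(\mu_Q)+2\ge e(B_Q)+2.
\]
By $(\mathrm L_1)$ this happens for only finitely many $n$. So for all large $n$ there are $\sigma_{Q,n}\in\cP(B_Q)$ with density at most $e^{\eta t_n}$ and $\cE_{g\wedge n}(\sigma_{Q,n})\le D_Q$.

Put $\sigma_n:=\sum_Qm_Q\sigma_{Q,n}$. It satisfies the density bound, and it tends to $\mu$ as $\rho\to0$, uniformly in $n$.

\emph{Energy.} Fix $M<\infty$ and let $\phi_M:=(\kappa g-M)^+$. Since $w+V\oplus V\ge0$,
\[
U\wedge n\le(k\wedge M+w+V\oplus V)+\phi_M(|x-y|)\wedge n .
\]
The function $k\wedge M+w$ is continuous, and $V$ is uniformly continuous on $K$. Hence the integral of the first term against $\sigma_n\ot$ is at most $2\cJ(\mu)+o(1)$ as $\rho\to0$, uniformly in $n$.

For the second term, call $Q$ and $Q'$ near if $\operatorname{dist}(Q,Q')\le2\sqrt d\rho$. If they are not near, then $|x-y|\ge|x'-y'|/2$ for all $x,x'\in Q$ and $y,y'\in Q'$. By Lemma \ref{lem:radial}, these pairs of cubes contribute at most
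\[
\cE_{\phi_M(\cdot/2)}(\mu)\le C_d\,\cE_{\phi_M}(\mu).
\]
This tends to $0$ as $M\to\infty$, because $g\le U\in L^1(\mu\ot)$.

For near pairs use $\phi_M\wedge n\le\kappa(g\wedge n)$. Each cube is near a bounded number of cubes. So by Lemma \ref{lem:radial}, near pairs contribute at most
\[
\kappa C_d\sum_{Q,Q'\text{ near}}m_Qm_{Q'}\sqrt{D_QD_{Q'}}\le C\sum_Qm_Q^2D_Q=CC_d^2\sum_Q\int_{Q\times Q}(U+2)\,d\mu\ot ,
\]
where $C$ depends only on $d$ and $\kappa$. This tends to $0$ as $\rho\to0$. Choosing first $M$ large and then $\rho$ small completes the proof.
\end{proof}

Lemmas \ref{lem:toL} and \ref{lem:toD} show that L and D are equivalent, and that the classical LDP implies both. In view of part (a), it remains to prove that it implies T.

\subsection{Necessity of Assumption T}

Assume the classical LDP, so that D holds. Fix $C\ge1$, and put
\[
\Lambda:=\frac{2C}{1-a},\qquad D:=4C_d^2C,\qquad B_r:=\{|x|>r,\ V\le\Lambda\}.
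\]
Apply Lemma \ref{lem:dich} to $B_r$, with $\phi=g\wedge n$ and $h=Ct_n$.

Suppose first that, for some $r$, alternative (ii) holds for all large $n$, with sets $A_n$. A probability measure $\mu$ on $\{|x|>r\}\setminus A_n$ gives mass at least $1/2$ either to $\{V>\Lambda\}$ or to $B_r\setminus A_n$. In the first case $\int(U\wedge n)\,d\mu\ot\ge\frac12\min\{n,2C\}$. In the second, this integral is at least $D/(4C_d^2)=C$. So the requirement in T holds for this $C$.

Otherwise, along a subsequence there are $r_n\to\infty$ and $\sigma_n'\in\cP(B_{r_n})$ with
\[
d\sigma_n'/d\nu\le De^{Ct_n},\qquad\cE_{g\wedge n}(\sigma_n')\le D.
\]
We derive a contradiction. Take the sequence $\mu_n$ given by D for some measure of finite energy. It is tight and $\cJ_n(\mu_n)$ is bounded. By \eqref{norm}, there is a compact set $K_0$, on which $V$ is bounded, with $\mu_n(K_0)\ge1/2$ for large $n$. Fix $0<\delta<1/(8D)$ and let
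\[
\sigma_n:=(1-\delta)\mu_n(\cdot|K_0)+\delta\sigma_n'.
\]
Along a further subsequence, $\sigma_n\to\sigma$ with $\sigma(\{\infty\})=\delta$.

By R, there is $C'$ such that $U\le\kappa g+C'$ on $(K_0\cup\{V\le\Lambda\})^2$. With $M_n:=\kappa n+C'$, we have on this set
\[
U\wedge M_n\le\kappa(g\wedge n)+C',\qquad\{U>M_n\}\subset\{g>n\}\subset\{U>n\}.
\]
For large $n$, $g\le g(1)$ on $K_0\times B_{r_n}$. It follows that $\cJ_{M_n}(\sigma_n)$ is bounded and, by \eqref{rare}, that $\limsup n\,\sigma_n\ot(U>M_n)\le\delta^2D$.

Lemma \ref{lem:delete} now applies with $h=C$, $\theta=\delta^2D$, $\eta=1$ and $\eps=\delta$. It gives a finite constant $C''$ such that
\[
\liminf_{n\to\infty}\frac{-\log\Gamma_n(G)}{\beta_n}\le C''
\]
for every open $G$ containing the compact set $F:=\{\mu\in\cX:\mu\le(1+\delta)\sigma\}$. But every $\mu\in F$ has $\mu(\R^d)\le1-\delta^2$, so $\lI=\infty$ on $F$. A finite cover of $F$ by neighborhoods then gives an open $G$ that violates the last display. \qed

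\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

By conditioning on $\{d\mu_j/d\nu\le c\}$, the definition of $\bar\cJ_M$ is unchanged if the $\mu_j$ are required to have bounded densities.

\subsection{Bounds valid at all speeds}

Lemma \ref{lem:delete} with $M_n=\infty$ gives $\uI(\sigma)\le\cJ(\sigma)$ whenever $\sigma$ has a bounded density. As $\uI$ is lsc, $\uI\le\Js$.

For the other bound fix $M<\infty$. Let $Q_l(x)$ be the dyadic cube of generation $l$ containing $x$. Let $U_l(x,y)$ be the $\nu\ot$-average of $U\wedge M$ over $Q_l(x)\times Q_l(y)$. By martingale convergence, $U_l\to U\wedge M$ almost everywhere.

For $\nu^{\otimes n}$-almost every configuration, the measures $\sigma_l:=\frac1n\sum_i\nu(\cdot|Q_l(x_i))$ are well defined. They are absolutely continuous with respect to $\nu$ and converge to $L_n$ as $l\to\infty$. Moreover, $\cJ_M(\sigma_l)=\frac1{2n^2}\sum_{i,j}U_l(x_i,x_j)$. Bounding the terms with $i=j$ by $M$, we obtain
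\[
\bar\cJ_M(L_n)\le\cH_n+\frac M{2n}\qquad\nu^{\otimes n}\text{-almost everywhere}.
\]
Since $\bar\cJ_M$ is lsc, $\lI\ge\bar\cJ_M$. Letting $M\to\infty$ proves (a).

\subsection{Slow and fast speeds}

Let $G_1,G_2,\dots$ be a countable base of open balls in $\cX$.

\emph{Slow speeds.} For an integer $t\ge1$, let $\Gamma_{n,t}$ be the measure $\Gamma_n$ with $\beta_n=tn$. Apply Theorem \ref{thm:n} with $(\ell,V,W)$ replaced by $(\nu,0,tU)$. This gives
\[
\liminf_n\frac{-\log\Gamma_{n,t}(G_j)}{tn}\ge\inf_{\bar G_j}\Big(\cJ+\frac1t\cR(\cdot|\nu)\Big)\ge c_j:=\inf_{\bar G_j}\Js .
\]
Choose $N_1<N_2<\cdots$ so that
\[
\frac{-\log\Gamma_{n,t}(G_j)}{tn}\ge\min\{c_j,t\}-\frac1t\qquad\text{for }n\ge N_t,\ j\le t.
\]
Put $\beta_n^{\rm slow}:=tn$ for $N_t\le n<N_{t+1}$. By the monotonicity in Lemma \ref{lem:reduce}, every admissible $\beta_n\le\beta_n^{\rm slow}$ has
\[
\lI(\mu)\ge\sup\{c_j:\mu\in G_j\}=\Js(\mu).
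\]

\emph{Fast speeds.} Consider those $j$ with $b_j:=\inf_{G_j}\Jf<\infty$. Since $\bar\cJ_{n^2}\le\Jf$, there are $\sigma_{n,j}\in G_j$ with bounded densities and $\cJ_{n^2}(\sigma_{n,j})\le b_j+1/n$. Put
\[
\beta_n^{\rm fast}:=n^2\Big(1+\max_{j\le n}\log\|d\sigma_{n,j}/d\nu\|_\infty\Big),
\]
where an empty maximum is $0$. Let $\beta_n\ge\beta_n^{\rm fast}$ and $\Jf(\mu)<\infty$. For large $n$ choose $j(n)\le n$ so that the balls $G_{j(n)}$ contain $\mu$ and shrink to it. Then $\sigma_n:=\sigma_{n,j(n)}\to\mu$, with density $e^{o(t_n)}$, and
\[
\cJ_{n^2}(\sigma_n)\le\Jf(\mu)+\frac1n,\qquad n\,\sigma_n\ot(U>n^2)\le\frac2n\cJ_{n^2}(\sigma_n)\to0 .
\]
Lemma \ref{lem:delete} gives $\uI(\mu)\le\Jf(\mu)$. Together with (a), this proves (b).

\subsection{Independence of the speed}

If $\Js=\Jf$, the conclusion in (c) follows from (a). Conversely, use $\beta_n^{\rm slow}$ for even $n$ and $\beta_n^{\rm fast}$ for odd $n$. If the LDP holds and $\beta_n^{-1}\log Z_n$ converges, then $\lI=\uI$. By (b), this common function equals both $\Js$ and $\Jf$.

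Finally, suppose $W$ is bounded above on each $\{V\le\lambda\}^2$, and let $\Jf(\mu)<\infty$. Choose $\mu_j\ll\nu$ with $\mu_j\to\mu$ and $\cJ_j(\mu_j)\le\Jf(\mu)+1/j$. By \eqref{norm}, there is $C$ such that, for each $\lambda$, $\mu_j(V>\lambda)\le C/\lambda$ for large $j$. For large $j$ we also have $U\le j$ on $\{V\le\lambda\}^2$. Thus, for $\lambda>C$, the measure $\mu_j(\cdot|V\le\lambda)$ is within $C/\lambda$ of $\mu_j$ in total variation, and its energy is at most $(1-C/\lambda)^{-2}\cJ_j(\mu_j)$. Letting $j\to\infty$ and then $\lambda\to\infty$ gives $\Js(\mu)\le\Jf(\mu)$. \qed

\appendix

\section{Comparison with the assumptions of \cite{DLR}}\label{app:DLR}

\emph{C2 implies D.} Measures of finite energy that are absolutely continuous with respect to $\ell$ are so with respect to $\nu$. Condition the approximating measures in C2 so that their densities are bounded, and run through them slowly enough.

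\emph{C1 implies T.} In our notation, C1 provides an lsc function $\gamma:\R^d\to\R$ tending to infinity, a Borel set $S$, radii $r_n\to\infty$ and a constant $C_0\ge0$. With $S_n^1:=S\cap B(0,r_n)$ and $S_n^2:=S\setminus B(0,r_n)$, they satisfy
\begin{gather}
(\gamma1_{S^c})\oplus(\gamma1_{S^c})\le U+C_0,\qquad\int_{S_n^2}e^{t_n\gamma}\,d\nu\le e^{C_0t_n},\label{c1a}\\
\int_{S_n^1}\gamma\,dL_n\le\frac1{n^2}\sum_{i\ne j:\ x_i,x_j\in S_n^1}U(x_i,x_j)+C_0\quad\text{for distinct }x_1,\dots,x_n.\label{c1b}
\end{gather}
Let $\gamma_r:=\inf_{|x|\ge r}\gamma$ and $A_n:=S_n^2$. Then $\nu(A_n)\le e^{(C_0-\gamma_{r_n})t_n}$, which is eventually at most $e^{-Ct_n}$ for any fixed $C\ge1$.

Suppose $\mu$ is carried by $\{|x|>r\}\setminus A_n$ and $\int U^{[n]}d\mu\ot\le C$. For large $r$ and $n$, the first inequality in \eqref{c1a} gives $\mu(S^c)\le1/2$. Thus $\mu':=\mu(\cdot|S_n^1)$ has $\int U^{[n]}d\mu'^{\,\otimes2}\le4C$.

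Sample $2l$ points from $\mu'$, where $l=\lfloor n/(64C)\rfloor$. The expected number of pairs with $U^{[n]}=n$ is at most $l/8$. The expected sum of $U^{[n]}$ over ordered pairs is at most $16Cl^2$. By Markov's inequality and deletion, there are $l$ distinct points in $S_n^1\cap\{|x|>r\}$ with $\sum_{i\ne j}U(x_i,x_j)\le32Cl^2\le n^2$. Add $n-l$ distinct points outside $B(0,r_n)$. Then \eqref{c1b} gives $l\gamma_r/n\le1+C_0$, which is false for large $r$ and $n$. So T holds.

\emph{Stronger topologies.} Inequalities \eqref{c1a} and \eqref{c1b} give, almost everywhere,
\[
\int\gamma\,dL_n\le4\cH_n+2C_0+\int_{S_n^2}\gamma\,dL_n .
\]
They also give $\int\exp(\beta_n\int_{S_n^2}\gamma\,dL_n)\,d\nu^{\otimes n}\le(1+e^{C_0t_n})^n$. Assumption C3 of \cite{DLR} says that $\gamma=\phi(\psi)$ with $\phi$ lsc and superlinear. In that case, and under D, Chebyshev's inequality yields \eqref{psi}. Hence the conclusion of \cite[Theorem 2.9]{DLR} on $\cP_\psi(\R^d)$ also holds with C2 replaced by D.

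\section{Proof of Example \ref{ex:holes}}\label{app:holes}

Take $a=0$. Both $B(z,a_z)$ and $B(z,a_z/2)$ have $\nu$-measure comparable to $a_z^3$. Let $s_l$ be the sum of the $l$ smallest values of $3|z|^p$. Counting lattice points gives $s_l\sim c_pl^{1+p/3}$.

Write $m:=\mu(\{\infty\})$, and let $I_\infty$ be the sum of the first two terms of $I_b$. Since $V$ and $W$ are nonnegative and lsc, the argument for \eqref{lsc} applies with $I_\infty$ in place of $\cJ$ at every $\mu\in\cX$. In particular $\lI\ge I_\infty$.

\emph{Upper bound.} Let $m>0$, $0<\eta<m/3$ and $D<\infty$. Consider a configuration with $\cH_n\le D$, and let $N_z$ be the number of its particles in the hole at $z$. At most $2nD/r^q$ particles lie outside both $B(0,r)$ and the holes. As $W\ge1/a_z$ within a hole, $\sum_zN_z(N_z-1)/a_z\le2n^2D$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{|z|>r-1,\ N_z\ge2}N_z\Big)^2\le4n^2D\sum_{|z|>r-1}a_z .
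\]
Choose $r$ large. If $L_n(|x|>r)>m-\eta$, these bounds show that at least $l:=\lceil(m-2\eta)n\rceil$ different holes are occupied. The $\nu^{\otimes n}$-probability of that event is at most
\[
\Big(Cn\sum_za_z^{3\eta}\Big)^le^{-(1-\eta)s_l}=e^{-(1-\eta+o(1))s_l}.
\]
Combining this with the lower bound on $\cH_n$ near $\mu$ gives
\[
\lI(\mu)\ge\min\Big\{D,\ I_\infty(\mu)+(1-\eta)\frac{c_p}b(m-2\eta)^{1+p/3}\Big\}.
\]
Let $D\to\infty$ and $\eta\to0$ to obtain $\lI\ge I_b$.

\emph{Lower bound.} By truncation and mollification, it suffices to treat $\mu=(1-m)\mu'+m\delta_\infty$, where $\mu'$ has compact support and a bounded Lebesgue density. Let $l:=\lfloor mn\rfloor$. Place one particle uniformly in each of the $l$ balls $B(z,a_z/2)$ nearest the origin, and sample the others from $\mu'$, all independently. The resulting law $\bar P$ has density at most $e^{s_l+O(n)}$ with respect to $\nu^{\otimes n}$, and under it $L_n\to\mu$ in probability.

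The particles in the holes contribute $O(n^{-1/3})$ to the mean of $\cH_n$, which therefore tends to $I_\infty(\mu)$. For a neighborhood $G$ of $\mu$, apply Jensen's inequality under $\bar P(\cdot|L_n\in G)$. Since $\cH_n\ge0$, this gives
\[
-\log\Gamma_n(G)\le\beta_n\big(I_\infty(\mu)+o(1)\big)+s_l+O(n).
\]
Hence $\uI(\mu)\le I_b(\mu)$. \qed

\end{document}
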